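\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Mp}{M\setminus\{P\}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Positive mass by the maximum principle]{Positive mass for the Yamabe
problem on spin manifolds by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed connected spin manifold of dimension $n\geq 3$ with positive
Yamabe invariant, which is locally conformally flat or has dimension at most
$5$. The positive mass theorem says that the constant term in the Green's
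function of the conformal Laplacian is non-negative, and that it vanishes only
for the conformal sphere. We shorten the proof of Ammann and Humbert.
Witten's integral identity is replaced by the weak maximum principle, and the
expansion of the Green's function of the Dirac operator in dimensions $3$, $4$
and $5$ is replaced by a single mean value estimate.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Classification:} 53C21 (Primary), 53C27, 35B50
(Secondary)

\section{Introduction}

The positive mass theorem comes from general relativity. It asserts that a
complete asymptotically flat manifold of non-negative scalar curvature has
positive mass unless it is Euclidean space. Schoen and Yau \cite{SY79} proved
it in dimension $3$ using minimal surfaces, and recent preprints carry this
approach to high dimensions \cite{BHHSZ,BW}. For spin manifolds there is a
much shorter route, found by Witten \cite{Wi}; see also \cite{PT,Ba}.

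In conformal geometry the theorem is needed for the Yamabe problem, which asks
for a metric of constant scalar curvature in a given conformal class. The work
of Yamabe \cite{Ya}, Trudinger \cite{Tr} and Aubin \cite{Au} left open the
following situation: $(M,g)$ is a closed connected manifold of dimension
$n\geq3$ with positive Yamabe invariant, and it is locally conformally flat or
$n\in\{3,4,5\}$. Fix $P\in M$. As usual, we choose $g$ in its conformal class
so that
\begin{itemize}
\item[(a)] in the first case, $g$ is flat near $P$;
\item[(b)] in the second case, normal coordinates at $P$ are conformal normal
coordinates, that is, $\det(g_{ij})=1+O(r^N)$ with $N$ large
\cite[Theorem~5.1]{LP}.
\end{itemize}
Here $r=d_g(P,\cdot)$. With the sign convention $\Delta_g=d^*d$, the conformal
Laplacian is
\[
L_g=\frac{4(n-1)}{n-2}\,\Delta_g+\Scal_g .
\]
It is invertible on $C^\infty(M)$. Its Green's function $\Gamma$, defined by
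$L_g\Gamma=\delta_P$, is smooth and positive on $\Mp$ and satisfies
\begin{equation}\label{green}
G:=4(n-1)\omega_{n-1}\Gamma=r^{2-n}+4(n-1)\omega_{n-1}A+o(1)
\qquad (r\to0),
\end{equation}
where $\omega_{n-1}=\vol(S^{n-1})$ \cite[Lemmas~6.1 and~6.4]{LP}. The constant
$A$ is called the mass. Schoen \cite{Sc} showed that the Yamabe problem can be
solved if $A>0$. The positivity of $A$ away from the conformal sphere is due to
Schoen and Yau \cite{SY79,SY88,Sc}, and for spin manifolds it also follows from
Witten's theorem.

Ammann and Humbert \cite{AH} gave a proof for spin manifolds that uses analysis
on the closed manifold only. They insert the Green's function $\psi$ of the
Dirac operator into Witten's integral identity and compute the boundary term.
In case (b) this requires an expansion of $\psi$ and estimates for its
derivatives, which take up most of their article. Jammes \cite{Ja} adapted
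their method to differential forms on conformally flat manifolds of even
dimension. For metrics that are flat near $P$, Hermann and Humbert \cite{HH}
obtained another proof, which they describe as not simpler, by using the norm
of $\psi$ as a test function in a variational characterization of $A$.

In this article we read off the sign of $A$ from a pointwise inequality. The
maximum principle gives
\[
|\psi|\leq G^{\frac{n-1}{n-2}} .
\]
In case (a) the left side is $r^{1-n}+O(1)$, and the right side is
$r^{1-n}+cAr^{-1}+o(r^{-1})$ with $c>0$. Hence $A\geq0$. Adding a barrier to
the comparison gives the strict inequality. We need neither the integral
identity nor the asymptotics of any derivative of $G$ or $\psi$. In fact it is
enough to know the leading term of $|\psi|$ and the mean of $|\psi|^2$ over
small spheres. The last section obtains both in case (b), for the three
dimensions at once. The Bourguignon--Gauduchon trivialization, the inversion
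of the Dirac operator on homogeneous spinors and the weighted regularity lemma
of \cite[Section~3]{AH} all drop out.

The construction of $\psi$ by cutting off and inverting the Dirac operator, its
conformal rescaling, and the use of parity in dimension $5$ are taken from
\cite{AH}. Bray and Finster \cite[Section~4]{BF} observed that the maximum
principle bounds the norm of Witten's spinor by $1$. They used this for
curvature estimates, with the positivity of the mass coming from Witten's
identity. For the Paneitz operator, Hang and Yang \cite{HY} derive a positive
mass theorem by relating its Green's function to a power of $\Gamma$. The
treatment of the equality case by volume comparison is standard; see
\cite{Sc,LP}.

\section{The locally conformally flat case}

From now on $M$ is spin. We denote by $D$ the Dirac operator, by $R^\Sigma$ the
curvature of the spinor bundle, and by $\langle\cdot,\cdot\rangle$ the real
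part of its Hermitian product. We use the following textbook facts \cite{Fr},
valid for every metric. With $(e_i)$ an orthonormal frame,
\begin{equation}\label{basic}
D^2=\nabla^*\nabla+\tfrac14\Scal,\qquad
\sum_i e_i\cdot R^\Sigma(X,e_i)\varphi=-\tfrac12\Ric(X)\cdot\varphi .
\end{equation}
The spinor bundles of $g$ and $u^{4/(n-2)}g$ can be identified isometrically in
such a way that $\varphi$ is harmonic for $g$ (meaning $D\varphi=0$) if and
only if $u^{-(n-1)/(n-2)}\varphi$ is harmonic for $u^{4/(n-2)}g$
\cite{Hit,Hij}. Our conformal class contains a metric of positive scalar
curvature, so $\ker D=0$. Being elliptic and self-adjoint, $D$ is therefore
bijective from the Sobolev space $H^1$ to $L^2$, and $\theta\in H^1$ is smooth
wherever $D\theta$ is.

Let $B_\ep$ and $S_\ep$ be the geodesic ball and sphere of radius $\ep$ about
$P$, and let $\mu_\ep(f)$ be the mean value of a function $f$ over $S_\ep$.
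All three refer to $g$. Extend a unit spinor at $P$ to a small ball by parallel
transport along radial geodesics. This gives a smooth spinor $\sigma$ with
$|\sigma|=1$ and $\nabla_{\partial_r}\sigma=0$. We put
\[
\Phi=r^{1-n}\,\partial_r\cdot\sigma ,
\]
and we fix a cut-off function $\eta$, supported in that ball and equal to $1$
near $P$. Derivatives of $\Phi$ are always taken pointwise, away from $P$.

\begin{lemma}\label{lem}
In case {\rm(a)} there is a smooth harmonic spinor $\psi$ on $\Mp$ such that
$f:=r^{2n-2}|\psi|^2$ satisfies
\begin{equation}\label{mean}
\lim_{r\to0}f=1
\qquad\text{and}\qquad
\mu_\ep(f)=1+o(\ep^{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
Near $P$ the metric is Euclidean and $\sigma$ is constant, so
$(2-n)D\Phi=D^2(r^{2-n}\sigma)=0$. Thus $D(\eta\Phi)$ extends smoothly over
$P$, and there is a smooth spinor $\theta$ on $M$ with $D\theta=-D(\eta\Phi)$.
For $\psi=\eta\Phi+\theta$ we get
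$f=|\partial_r\cdot\sigma+r^{n-1}\theta|^2=1+O(r^{n-1})$.
\end{proof}

\begin{theorem}\label{mass}
Let $(M,g)$ be a closed connected spin manifold of dimension $n\geq3$ with
positive Yamabe invariant. Suppose that it is locally conformally flat or that
$n\in\{3,4,5\}$. Then its mass at any point $P$ satisfies $A\geq0$, and $A=0$
if and only if $(M,g)$ is conformally diffeomorphic to the round sphere.
\end{theorem}

\begin{proof}[Proof in case {\rm(a)}]
Take $\psi$ from Lemma~\ref{lem}. On $\Mp$ define
\[
\wt g=G^{\frac4{n-2}}g,\qquad
\wt\psi=G^{-\frac{n-1}{n-2}}\psi,\qquad
w=1-|\wt\psi|^2 .
\]
By conformal covariance, $L_g(Gu)=G^{\frac{n+2}{n-2}}L_{\wt g}u$ for every
function $u$. Taking $u=1$ shows that $\Scal_{\wt g}=0$. Hence $L_g(Gu)$ is
pointwise a positive multiple of $\Delta_{\wt g}u$. Since $\wt\psi$ is harmonic
for $\wt g$, formula \eqref{basic} gives $\wt\nabla^*\wt\nabla\wt\psi=0$, and so
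\begin{equation}\label{super}
\Delta_{\wt g}w=2|\wt\nabla\wt\psi|_{\wt g}^2\geq0 .
\end{equation}
By \eqref{green} and $f\to1$ we have near $P$
\[
|\wt\psi|^2=(r^{n-2}G)^{-\frac{2(n-1)}{n-2}}f=f-\kappa Ar^{n-2}+o(r^{n-2}),
\qquad \kappa=\tfrac{8(n-1)^2}{n-2}\,\omega_{n-1}.
\]
Therefore \eqref{mean} yields
\begin{equation}\label{limit}
\lim_{r\to0}w=0
\qquad\text{and}\qquad
\lim_{\ep\to0}\ep^{2-n}\mu_\ep(w)=\kappa A .
\end{equation}

\emph{The sign of $A$.} If $\wt\psi$ is parallel, then $w$ is constant, and
\eqref{limit} gives $w\equiv0$ and $A=0$.

If $\wt\psi$ is not parallel, then by \eqref{super} the function $L_g(Gw)$ is
non-negative and somewhere positive. Choose a non-zero
$\rho\in C_c^\infty(\Mp)$ with $0\leq\rho\leq L_g(Gw)$, and let
$v=L_g^{-1}\rho\in C^\infty(M)$. Then $v(P)=\int_M\Gamma\rho\,dv_g>0$. Since
$L_g(Gw-v)\geq0$, the function $w-v/G$ is superharmonic for $\wt g$. It tends
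to $0$ at $P$. The weak maximum principle on $M\setminus B_\ep$, with
$\ep\to0$, shows that it is non-negative. Thus
\[
w\geq v/G=\bigl(v(P)+o(1)\bigr)r^{n-2},
\]
and \eqref{limit} gives $\kappa A\geq v(P)>0$.

We have proved that $A\geq0$, with equality exactly when $\wt\psi$ is parallel.

\emph{The equality case.} Suppose that $\wt\psi$ is parallel. It has length
$1$, so $\wt g$ is Ricci-flat by \eqref{basic}. If $x$ denotes normal
coordinates at $P$ and $y=x/|x|^2$, then $\wt g=(1+o(1))|dy|^2$ as
$|y|\to\infty$. Hence $\wt g$ is complete, and the ratio of the volume of its
balls about a fixed point to that of Euclidean balls of the same radius tends
to $1$ at infinity. By the Bishop--Gromov theorem \cite[Chapter~7]{Pe}, a
complete manifold with this property and $\Ric\geq0$ is isometric to $\R^n$.
So the Weyl tensor of $g$ (the Cotton tensor if $n=3$) vanishes on $\Mp$, and
by continuity on $M$. Moreover $M$ is the one-point compactification of $\R^n$.
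It is thus closed, simply connected and locally conformally flat, and by
Kuiper's theorem \cite{Ku} such a manifold is conformally diffeomorphic to the
round sphere.

Conversely, suppose that $(M,g)$ is conformal to the round sphere. A conformal
change of $g$ multiplies $\wt g$ by a constant, and for the round metric
$\wt g$ is a constant multiple of the flat metric given by stereographic
projection. So $(\Mp,\wt g)$ is Euclidean space. The components of $\wt\psi$ in
a parallel frame are bounded harmonic functions, and they are constant by
Liouville's theorem. Hence $\wt\psi$ is parallel and $A=0$.
\end{proof}

\section{The case of dimensions 3, 4 and 5}

We now assume (b). In normal coordinates the volume density is
\[
J:=\sqrt{\det(g_{ij})}=1-\tfrac16\Ric_P(x,x)+O(r^3).
\]
Hence $\Ric_P=0$ and $J=1+O(r^3)$. We keep the notation $\sigma$, $\Phi$,
$\eta$ of the previous section.

\begin{proposition}\label{prop}
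In case {\rm(b)} there is also a smooth harmonic spinor $\psi$ on $\Mp$ for
which \eqref{mean} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mass} in case {\rm(b)}]
The proof in case (a) used flatness only to obtain \eqref{green} and a harmonic
spinor satisfying \eqref{mean}. With Proposition~\ref{prop} it applies word for
word.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Construction.} Since $\sigma$ is parallel along the geodesics through
$P$, both $\nabla\sigma$ and the symmetric part of $\nabla^2\sigma$ vanish at
$P$. At this point we therefore have $D\sigma=0$ and, by \eqref{basic},
\[
\nabla_XD\sigma=\sum_ie_i\cdot\nabla^2_{X,e_i}\sigma
=\tfrac12\sum_ie_i\cdot R^\Sigma(X,e_i)\sigma
=-\tfrac14\Ric(X)\cdot\sigma=0 .
\]
Thus $D\sigma=O(r^2)$. For any function $h$, the Clifford relations and the
symmetry of the Hessian give
\[
D(\grad h\cdot\sigma)=(\Delta_gh)\,\sigma-\grad h\cdot D\sigma
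-2\nabla_{\grad h}\sigma .
\]
Take $h=r^{2-n}/(2-n)$. Then $\grad h=r^{1-n}\partial_r$ and
$\Delta_gh=-r^{1-n}\partial_r\log J$, and the last term vanishes. We obtain
\[
D\Phi=-r^{-n}\tau,\qquad
\tau:=(r\partial_r\log J)\,\sigma+r\partial_r\cdot D\sigma .
\]
As $r\partial_r=\sum x^i\partial_i$ is a smooth vector field, $\tau$ is smooth
at $P$, and $\tau=O(r^3)$. Hence $D(\eta\Phi)=O(r^{3-n})$, which is square
integrable because $n\leq5$. Let $\theta\in H^1$ solve $D\theta=-D(\eta\Phi)$.
Then $\psi=\eta\Phi+\theta$ is smooth and harmonic on $\Mp$.

\emph{The limit of $f$.} The interior $L^p$ estimates for elliptic systems
\cite[Chapter~6]{Mo} and the Sobolev embedding bound a smooth spinor $\varphi$
at the center of a unit ball by
$C(\|\varphi\|_{L^2}+\|D\varphi\|_{L^\infty})$, with norms taken on that ball.
The constant is uniform for metrics that are $C^\infty$-close to the Euclidean
one. For $q$ near $P$, apply this on the ball $U$ with center $q$ and radius
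$s=r(q)/2$, in the metric $s^{-2}g$. In terms of $g$ it reads
\[
|\theta(q)|\leq C\Bigl(s^{-n/2}\|\theta\|_{L^2(U)}+s\sup_U|D\theta|\Bigr)
=o(s^{-n/2})+O(s^{4-n}).
\]
So $\theta=o(r^{-n/2})$, and consequently
\begin{equation}\label{f}
f=|\partial_r\cdot\sigma+r^{n-1}\theta|^2
=1+2r^{n-1}\langle\partial_r\cdot\sigma,\theta\rangle+o(r^{n-2}).
\end{equation}
In particular $f\to1$.

\emph{The mean of $f$.} Near $P$ we have $D\theta=r^{-n}\tau$. Green's formula
for $D$, which is valid for $\theta\in H^1$, gives
\[
\int_{S_\ep}\langle\partial_r\cdot\sigma,\theta\rangle\,ds_g
=\int_{B_\ep}\langle D\sigma,\theta\rangle\,dv_g
-\int_{|x|<\ep}|x|^{-n}\langle\sigma,\tau\rangle J\,dx .
\]
The first term on the right is $O(\ep^{2+n/2})$ by the Cauchy--Schwarz
inequality. In the second, the smooth function $\langle\sigma,\tau\rangle J$ is
a homogeneous cubic polynomial plus $O(r^4)$. The cubic is odd and contributes
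nothing, so this term is $O(\ep^4)$. Both terms are $o(\ep^{n-2})$ for
$n\leq5$. Since $\vol(S_\ep)\sim\omega_{n-1}\ep^{n-1}$, averaging \eqref{f}
over $S_\ep$ gives $\mu_\ep(f)=1+o(\ep^{n-2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} B.~Ammann and E.~Humbert, \emph{Positive mass theorem for the
Yamabe problem on spin manifolds}, Geom. Funct. Anal. \textbf{15} (2005),
567--576; corrected version, arXiv:math/0304043.

\bibitem{Au} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl.
\textbf{55} (1976), 269--296.

\bibitem{Ba} R.~Bartnik, \emph{The mass of an asymptotically flat manifold},
Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{BHHSZ} Y.~Bi, T.~Hao, S.~He, Y.~Shi and J.~Zhu, \emph{A proof for the
Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.

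\bibitem{BF} H.~Bray and F.~Finster, \emph{Curvature estimates and the positive
mass theorem}, Comm. Anal. Geom. \textbf{10} (2002), 291--306;
arXiv:math/9906047.

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the
positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{Fr} T.~Friedrich, \emph{Dirac operators in Riemannian geometry},
Amer. Math. Soc., 2000.

\bibitem{HY} F.~Hang and P.~C.~Yang, \emph{Sign of Green's function of Paneitz
operators and the $Q$ curvature}, Int. Math. Res. Not. (2015), 9775--9791;
arXiv:1411.3924.

\bibitem{HH} A.~Hermann and E.~Humbert, \emph{About the mass of certain second
order elliptic operators}, Adv. Math. \textbf{294} (2016), 596--633;
arXiv:1401.1614.

\bibitem{Hij} O.~Hijazi, \emph{A conformal lower bound for the smallest
eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys.
\textbf{104} (1986), 151--162.

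\bibitem{Hit} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14}
(1974), 1--55.

\bibitem{Ja} P.~Jammes, \emph{Un th\'eor\`eme de la masse positive pour le
probl\`eme de Yamabe en dimension paire}, J. Reine Angew. Math. \textbf{650}
(2011), 101--106; arXiv:0807.3179.

\bibitem{Ku} N.~H.~Kuiper, \emph{On conformally-flat spaces in the large},
Ann. of Math. \textbf{50} (1949), 916--924.

\bibitem{LP} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer.
Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{Mo} C.~B.~Morrey, \emph{Multiple integrals in the calculus of
variations}, Springer, 1966.

\bibitem{PT} T.~Parker and C.~H.~Taubes, \emph{On Witten's proof of the positive
energy theorem}, Comm. Math. Phys. \textbf{84} (1982), 223--238.

\bibitem{Pe} P.~Petersen, \emph{Riemannian geometry}, third edition, Springer,
2016.

\bibitem{Sc} R.~Schoen, \emph{Conformal deformation of a Riemannian metric to
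constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{SY79} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass
conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979),
45--76.

\bibitem{SY88} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds,
Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988),
47--71.

\bibitem{Tr} N.~S.~Trudinger, \emph{Remarks concerning the conformal
deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm.
Sup. Pisa \textbf{22} (1968), 265--274.

\bibitem{Wi} E.~Witten, \emph{A new proof of the positive energy theorem},
Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{Ya} H.~Yamabe, \emph{On a deformation of Riemannian structures on
compact manifolds}, Osaka Math. J. \textbf{12} (1960), 21--37.

\end{thebibliography}

\end{document}
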